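\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{Polynomial compactness of the elastic Neumann-Poincar\'e operator and asymptotic flatness of Lipschitz boundaries}
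\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all bounded Lipschitz domains in $\R^d$, $d\ge2$, on which the Neumann-Poincar\'e (NP) operator of the Lam\'e system is polynomially compact. They are exactly the domains with asymptotically flat boundary. In particular every $C^1$ domain has this property. We also show that, on any Lipschitz domain, the distance by which the essential spectrum departs from that of a smooth domain is comparable to the deviation of the boundary from flatness at small scales. The main step is a rigidity theorem: if the operator on a Lipschitz graph has finite spectrum, then the graph is a hyperplane.
\end{abstract}

\tableofcontents

\section{Introduction}

The spectrum of the Neumann-Poincar\'e (NP) operator describes the material contrasts at which a transmission problem resonates. For the Lam\'e system this operator fails to be compact even on smooth boundaries \cite{DKV}. Ando, Ji, Kang, Kim and Yu \cite{AJKKY} discovered that on planar $C^{1,\alpha}$ domains a quadratic polynomial of it is compact. Its eigenvalues therefore accumulate at two numbers, and they showed that on ellipses cloaking by anomalous localized resonance occurs at these numbers. In three dimensions a cubic polynomial is compact. This was proved for $C^\infty$ boundaries in \cite{AKM} and for $C^{1,\alpha}$ boundaries by Kang and Kawagoe \cite{KK}. Fukushima, Ji and Kang \cite{FJK} treat higher dimensions as well, by a method which requires $\alpha>1/2$. We refer to \cite{AKM2,Roz} for convergence rates on smooth boundaries and to \cite{Kaw} for a planar domain with a corner.

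This paper has two aims. The first is to replace these sufficient conditions by a necessary and sufficient one, valid in every dimension and allowing any polynomial. The second is to make that condition quantitative.

Some notation is needed to state the results. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain which near each boundary point lies, after a rigid motion, under the graph of an $L$-Lipschitz function. Let the Lam\'e constants satisfy $\mu>0$ and $d\lambda+2\mu>0$, and put
$$
\C M=\lambda(\operatorname{tr}M)I+2\mu M,\qquad \hn u=\tfrac12(\nabla u+\nabla u^T),\qquad \mathcal L u=\dv\C\hn u .
$$
Let $\mathbf S$ be the single layer potential of $\mathcal L$ on $\p\Omega$, and let $\p_\nu u=(\C\hn u)\mathbf n$ be the traction. The NP operator $\mathbf K$ acts on $H^{1/2}(\p\Omega)^d$. It is the adjoint of the operator $\mathbf K^*$ on $H^{-1/2}(\p\Omega)^d$ in the jump relation
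\begin{equation}\label{jump}
\p_\nu\mathbf S[\varphi]|_\pm=(\pm\tfrac12I+\mathbf K^*)[\varphi],
\end{equation}
where $+$ and $-$ denote limits from outside and inside. Put
$$
k_0=\frac{\mu}{2(2\mu+\lambda)}\in(0,\tfrac12),\qquad
\Sigma_d=\begin{cases}\{-k_0,k_0\},&d=2,\\ \{-k_0,0,k_0\},&d\ge3,\end{cases}
$$
and let $p_d$ be the monic polynomial with simple zeros at the points of $\Sigma_d$. We measure flatness by
$$
\beta(x,r)=\inf_{\pi}\ \sup_{y\in\p\Omega\cap B(x,r)}\frac{\dist(y,\pi)}r,\qquad
\beta(\p\Omega)=\limsup_{r\to0}\ \sup_{x\in\p\Omega}\beta(x,r),
$$
where $\pi$ runs over hyperplanes. The boundary is called \emph{asymptotically flat} if $\beta(\p\Omega)=0$.

\begin{theorem}\label{main}
For a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, the following are equivalent.
\begin{itemize}
\item[(i)] $f(\mathbf K)$ is compact for some nonzero polynomial $f$.
\item[(ii)] $p_d(\mathbf K)$ is compact.
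\item[(iii)] $\p\Omega$ is asymptotically flat.
\end{itemize}
If they hold, then $\ess(\mathbf K)=\Sigma_d$. Otherwise $\ess(\mathbf K)$ is an infinite set.
\end{theorem}

\begin{theorem}\label{quant}
We always have $\Sigma_d\subset\ess(\mathbf K)$, and there is $C=C(d,\lambda,\mu,L)$ such that
\begin{equation}\label{twosided}
C^{-1}\beta(\p\Omega)\le\max_{k\in\ess(\mathbf K)}\dist(k,\Sigma_d)\le C\beta(\p\Omega).
\end{equation}
\end{theorem}

Every $C^1$ boundary is asymptotically flat. So are some boundaries without a tangent plane, such as the graph of $x_1\sin\log\log(1/|x'|)$ near the origin. It is worth noting that (i) does not depend on the Lam\'e constants, and that no polynomial other than the multiples of $p_d$ ever makes $\mathbf K$ compact. We know of no earlier converse to the results quoted above. The closest characterizations concern other operators. The Grunsky operator, which models the planar electro-static NP operator, is compact exactly for asymptotically conformal curves \cite{Jones,Shen}. Compactness of layer potentials on $L^p$ is related to vanishing mean oscillation of the normal in \cite{HMT}.

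Both theorems are reduced by blow-up to domains under a Lipschitz graph. There the upper bound in \eqref{twosided} is a commutator estimate. The lower bound and the implication (i)$\Rightarrow$(iii) rest on Theorem \ref{rigid}, which says that only half spaces have finite spectrum. In two dimensions we use eigenfunctions to construct an anticonformal reflection in the boundary. In higher dimensions we show that a flat piece of the boundary propagates. A boundary without flat pieces carries many small resonators, and their interaction prevents them from sharing an eigenvalue exactly.

Several tools are borrowed. The description of the NP spectrum by energy quotients follows \cite{KPS}. For the Laplace operator, the essential spectrum is localized in \cite{PP,BZ}, and Jung \cite{Jung} shows that it contains the spectra of blow-ups. Lemma \ref{local} is the elastic counterpart. The flattening map in section \ref{sec:upper} is that of Dahlberg, Kenig and Stein, and the choice of scales in section \ref{sec:critical} is modelled on the excess decay method of regularity theory. The planar argument uses the complex potentials of \cite{Musk} and is related to the matching problem of \cite{EKS}.

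We write $A\lesssim B$ if $A\le CB$. The constant may depend on $d,\lambda,\mu,L$ and on fixed auxiliary objects such as cutoffs and polynomials. We write $x=(x',x_d)$, $\la x\ra=1+|x|$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The balls $B_R\subset\R^d$ and the unit ball $B'\subset\R^{d-1}$ are centered at $0$.

\section{The NP operator and the elastic energy}

\subsection{The energy operator}

Let $\mathbb S$ be the space of complex symmetric matrices with the inner product $\la M,N\ra=\C M:\overline N$, and let $\|\cdot\|$ be the norm of $L^2(\R^d;\mathbb S)$. Let $\Ec$ be the space of vector fields with $\nabla u\in L^2(\R^d)$, modulo constants. If $d\ge3$ we use the representative in $L^{2d/(d-2)}$. Since $\|\hn u\|$ is equivalent to $\|\nabla u\|_{L^2}$, we identify $u$ with $\hn u$ and regard $\Ec$ as a closed subspace of $L^2(\R^d;\mathbb S)$.

The orthogonal projection $P$ onto $\Ec$ is a Fourier multiplier. Its symbol $P(\xi)$ is the orthogonal projection of $\mathbb S$ onto $\{a\odot\xi:a\in\C^d\}$, which is smooth, even and homogeneous of degree $0$. For $\eta\in C_c^\infty$,
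\begin{equation}\label{comm}
\|[P,\eta]g\|\lesssim\|g\|_{\dot H^{-1}},\qquad\text{and $[P,\eta]$ is compact on $L^2$.}
\end{equation}
In fact, on the Fourier side the kernel is $\hat\eta(\xi-\tilde\xi)(P(\xi)-P(\tilde\xi))$, the last factor is $O(|\xi-\tilde\xi|/|\tilde\xi|)$, and the part where $|\tilde\xi|\le R$ is Hilbert-Schmidt.

For a measurable set $D$ define the self-adjoint operator
$$
A_D=P\chi_D|_{\Ec},\qquad 0\le A_D\le I,\qquad A_{\R^d\setminus D}=I-A_D .
$$
The equation $A_Du=tu$ means that
\begin{equation}\label{eig}
\int(\chi_D-t)\,\C\hn u:\hn v\,dx=0
\end{equation}
for all test fields $v$. If $u\in H^1_{\rm loc}$ satisfies \eqref{eig} for all $v$ supported in an open set, we call $u$ a \emph{$t$-solution for $D$} in that set. Similar sets give unitarily equivalent operators. We write $D_n\to D$ if $\chi_{D_n}\to\chi_D$ in $L^1_{\rm loc}$. Then $f(A_{D_n})\to f(A_D)$ strongly for each polynomial $f$.

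\begin{lemma}\label{KA}
We have $\ess(\mathbf K)=\{\frac12-t: t\in\ess(A_\Omega),\ 0<t<1\}$. For a polynomial $f$, the operator $f(\mathbf K)$ is compact if and only if $f$ vanishes on $\ess(\mathbf K)$.
\end{lemma}

\begin{proof}
Let $\Ec_S$ consist of the fields $u=\mathbf S[\varphi]$ with $\varphi\in H^{-1/2}(\p\Omega)^d$ of mean zero. By \eqref{jump},
$$
\la u,v\ra=-\int_{\p\Omega}\varphi\cdot\bar v,\qquad \la A_\Omega u,v\ra=-\int_{\p\Omega}(\tfrac12I-\mathbf K^*)[\varphi]\cdot\bar v,\qquad v\in\Ec .
$$
So the restriction of $\frac12I-\mathbf K^*$ to an invariant subspace of codimension $d$ is similar to $A_\Omega|_{\Ec_S}$. The complement $\Ec_S^\perp$ consists of the fields which are constant on $\p\Omega$. Each is the sum of a field constant in $\Omega$ and a field constant outside $\Omega$, on which $A_\Omega$ acts as $0$ and $1$.

On $\Ec_S$ the norm is equivalent to the $H^{1/2}$ norm of the trace modulo constants. Korn's inequality in $\Omega$ and in $B_R\setminus\overline\Omega$, with $R$ large, therefore shows that $A_\Omega$ and $I-A_\Omega$ are Fredholm on $\Ec_S$. Both assertions follow.
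\end{proof}

\subsection{Spectrum on the half space}\label{sec:half}

Let $H=\{x_d<0\}$ and $t_\pm=\frac12\pm k_0$. For $\xi\in\R^{d-1}\setminus\{0\}$ put $\omega_\pm=i\xi\pm|\xi|e_d$. The field
\begin{equation}\label{modeplus}
v=\omega_+e^{\omega_+\cdot x}\quad(x_d<0),\qquad
v=\Big(\omega_+-2\frac{t_-}{t_+}|\xi|x_d\,\omega_-\Big)e^{\omega_-\cdot x}\quad(x_d>0)
\end{equation}
is continuous and solves the Lam\'e system on both sides. Its divergence does not vanish for $x_d>0$. The values of $(\C\hn v)e_d$ at $x=0$ are $2\mu|\xi|\omega_+$ from below and $-2\mu(t_-/t_+)|\xi|\omega_+$ from above. So it is a $t_+$-solution for $H$, and its mirror image is a $t_-$-solution. If $d\ge3$ and $\tau\perp\xi,e_d$, then
\begin{equation}\label{modezero}
v=\tau e^{i\xi\cdot x'-|\xi||x_d|}
\end{equation}
is a $\frac12$-solution, with tractions $\pm\mu|\xi|\tau$. The vectors $\omega_\pm$ and $\tau$ span $\C^d$, and fields vanishing on $\p H$ contribute only the eigenvalues $0$ and $1$. The Fourier transform in $x'$ thus gives
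$$
\sigma(A_H)=\Tc:=\{0,1\}\cup(\tfrac12-\Sigma_d).
$$
We put $q(t)=\prod_{s\in\Tc}(t-s)$. If $t\notin\Tc$, then $t$-solutions for $H$ are smooth up to $\p H$ from both sides, by tangential difference quotients.

A \emph{wave packet} is the integral in $\xi$ of one of these modes against a function in $C_c^\infty(\R^{d-1}\setminus\{0\})$. In \eqref{modezero} we take $\tau=J\xi$ with $J$ antisymmetric on $\R^{d-1}$. Wave packets are eigenfunctions of $A_H$. They are smooth on each closed half space and decrease rapidly with all derivatives.

Write $M_\perp=P(e_d)M$ and $M_\parallel=M-M_\perp$, so that $(\C M_\parallel)e_d=0$. For a wave packet $v$ with eigenvalue $t$, the transmission conditions say that its \emph{state}
$$
m(v)=(\hn v)_\parallel+(\chi_H-t)(\hn v)_\perp
$$
is continuous across $\p H$. We call $M$ \emph{tangential} if $Me_d=0$. A trace-free tangential matrix satisfies $M=M_\parallel$.

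\begin{lemma}\label{common}
Let $d\ge3$, $t\in\{t_-,\frac12,t_+\}$ and $\eta\in C_c^\infty(\R^d)$, and let $M$ be trace-free and tangential. There are finitely many wave packets $v_j$ with eigenvalue $t$ and $\eta_j\in C_c^\infty(\R^d)$ such that $\eta M=\sum\eta_jm(v_j)$ on $\p H$.
\end{lemma}

\begin{proof}
The values at a point of $\p H$ of the states of these wave packets span a space $V_t\subset\mathbb S$. It is independent of the point and contains the states of the modes at $0$. Let $|\xi|=1$. For $t=\frac12$, adding the modes with frequencies $\pm\xi$ and the same $\tau$ with opposite signs shows that $\tau\odot\xi\in V_t$. For $t=t_\pm$ the strain on one side is $\omega_\pm\otimes\omega_\pm$. Combining the frequencies $\pm\xi$ and $\pm\tilde\xi$ gives $\xi\otimes\xi-\tilde\xi\otimes\tilde\xi\in V_t$. In each case $M\in V_t$. States which form a basis of $V_t$ at one point of $\p H$ do so at nearby points, and a partition of unity finishes the proof.
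\end{proof}

\subsection{Localization}

A \emph{graph domain} is the image of $\{x_d<\phi(x')\}$ under a rigid motion, where $\phi$ is Lipschitz on $\R^{d-1}$. Put
$$
b_\phi(z,r)=r^{-1}\inf_{\ell\ {\rm affine}}\ \sup_{|y-z|\le r}|\phi(y)-\ell(y)|,\qquad b(\phi)=\sup_{z,r}b_\phi(z,r).
$$
If $\p\Omega$ is the graph of $\phi$ near $x$, then for small $r$
\begin{equation}\label{bbeta}
\beta(x,r)\le b_\phi(x',r)\lesssim\beta(x,(1+L)r).
\end{equation}
The second inequality holds because $b_\phi\le L$, and because a plane which approximates the graph well is itself a graph of bounded slope.

\begin{lemma}\label{gap}
For an $L$-Lipschitz graph domain $D$ we have $\Tc\subset\sigma(A_D)\subset\{0,1\}\cup[c,1-c]$, where $c=c(d,\lambda,\mu,L)>0$.
\end{lemma}

\begin{proof}
Blow-ups at a point of differentiability converge to a half space, which gives the first inclusion.

On a domain star-shaped with respect to a ball, Korn's inequality $\inf_W\|\nabla u-W\|_{L^2}\le C\|\hn u\|_{L^2}$ holds with $W$ ranging over constant antisymmetric matrices. The constant depends only on the ratio of the diameter to the radius of the ball \cite{KO}. Exhausting $D$ by truncated cylinders, we get $\|\nabla u\|_{L^2(D)}\lesssim\|\hn u\|_{L^2(D)}$ for $u\in\Ec$. Let $\tilde u$ extend $u|_D$ by the reflection $x_d\mapsto2\phi(x')-x_d$. Then $u-\tilde u\in\ker A_D$. So for $u\perp\ker A_D$ we have $\|u\|^2\le\|\tilde u\|^2\lesssim\la A_Du,u\ra$. The same argument applies to $I-A_D$.
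\end{proof}

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] There is an $L$-Lipschitz graph domain $D$ with $b(\phi)\ge\beta(\p\Omega)$ and $\sigma(A_D)\subset\ess(A_\Omega)$.
\item[(ii)] For each $\delta>0$ there are finitely many graph domains $D_i$, with Lipschitz constants $\lesssim1$ and $b(\phi_i)\lesssim\beta(\p\Omega)+\delta$, such that $\ess(A_\Omega)\subset\bigcup\sigma(A_{D_i})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $x_n\in\p\Omega$ and $r_n\to0$ with $\beta(x_n,r_n)\to\beta(\p\Omega)$. Along a subsequence, $(\Omega-x_n)/r_n$ converges to a graph domain $D$, and $b_\phi(0,1)\ge\beta(\p\Omega)$ by \eqref{bbeta}. The associated unitary maps $U_n$ of $\Ec$ tend weakly to $0$, and $U_n^*f(A_\Omega)U_n\to f(A_D)$ strongly. Hence $\|f(A_D)\|\le\|f(A_\Omega)\|_{\rm ess}$ for every polynomial $f$, which gives (i).

(ii) By \eqref{bbeta} there is $r>0$ such that $b_\phi(z,s)\lesssim\beta(\p\Omega)+\delta$ for $s\le4r$ in each of finitely many charts. Let $\ell$ be the best affine approximation of $\phi$ on $|y-z|\le4r$. Let $\zeta$ be a cutoff equal to $1$ for $|y-z|\le r$ and $0$ for $|y-z|\ge2r$, with $|\nabla\zeta|\lesssim1/r$. Then $\ell+\zeta(\phi-\ell)$ satisfies the required bounds. To see this on a small ball, replace $\zeta$ by its value at the center. On a large ball, use the bound on $|\phi-\ell|$.

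We obtain graph domains $D_i$ and $\eta_i\in C_c^\infty$ such that $\Omega=D_i$ on the support of $\eta_i$ and $\sum\eta_i^2\le1$, with equality on $\overline\Omega$. One $\eta_i$ is supported inside $\Omega$, and for it we take $D_i=\R^d$. If $f(0)=0$, then \eqref{comm} shows that
$$
f(P\chi_\Omega P)-\sum\eta_if(P\chi_{D_i}P)\eta_i
$$
is compact. So $\|f(A_\Omega)\|_{\rm ess}\le\max_i\|f(A_{D_i})\|$. Since $0$ and $1$ lie in the spectrum for every graph domain, (ii) follows.
\end{proof}

\section{Spectrum on nearly flat domains}

\subsection{An upper bound}\label{sec:upper}

\begin{prop}\label{upper}
For an $L$-Lipschitz graph domain, $\|q(A_D)\|\lesssim b(\phi)$.
\end{prop}

\begin{proof}
We may assume that $b=b(\phi)$ is small. Let $\varrho$ be an even mollifier and put $g(x)=x_d+(\varrho_{|x_d|}*\phi)(x')$. The function $\p_s\varrho_s$ and the second derivatives of $\varrho_s(x')$ in $(x',s)$ annihilate affine functions. Hence
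$$
|\nabla'g|\le L,\qquad|\p_dg-1|\lesssim b,\qquad|\nabla^2g|\lesssim b/|x_d| .
$$
So $\Phi(x)=(x',g(x))$ is bi-Lipschitz and maps $H$ onto $D$. Since $\nabla'g$ is even in $x_d$, on a ball of radius $r$ centered within $2r$ of $\p H$ it differs from a constant by $O(b(1+|\log(|x_d|/r)|))$. On other balls it oscillates by $O(b)$. Thus $\gamma=\nabla g$ satisfies $\|\gamma\|_{BMO}\lesssim b$.

Substitute $u\circ\Phi=(-\Delta)^{-1/2}f$ and let $\mathcal R=\nabla(-\Delta)^{-1/2}$. The energies of $u$ in $\R^d$ and in $D$ become the quadratic forms of
$$
W=\mathcal R^*\mathsf A(\gamma)\mathcal R,\qquad W'=\mathcal R^*\chi_H\mathsf A(\gamma)\mathcal R
$$
on $L^2(\R^d)^d$, where $\mathsf A$ is a smooth tensor-valued function. The operator $W$ is uniformly positive, and $A_D$ is similar to $W^{-1}W'$ with uniform bounds. Replace $\gamma$ by a constant $c$ in $Q=\{|c'|\le L,\ |c_d-1|\le\frac12\}$. The resulting operators $W(c),W'(c)$ belong to a half space, so
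\begin{equation}\label{frozen}
q(W(c)^{-1}W'(c))=0,\qquad c\in Q .
\end{equation}

Let $\mathfrak A$ be the Banach algebra of bounded operators $T$ such that $\|[f,T]\|\le C_T\|f\|_{BMO}$ for all bounded functions $f$, with norm $\|T\|+C_T$. It contains the multiplication operators, and it contains the Riesz transforms by the theorem of Coifman, Rochberg and Weiss \cite{CRW}. It is closed under inverses, since $[f,T^{-1}]=-T^{-1}[f,T]T^{-1}$. Extend a smooth family $T(c)\in\mathfrak A$, given near $Q$, to one with compact support, and write $T(c)=\int e^{i\omega\cdot c}\hat T(\omega)d\omega$. Define
$$
\Op T=\int e^{i\omega\cdot\gamma(x)}\hat T(\omega)\,d\omega .
$$
Then $(\Op T)f(x)=(T(\gamma(x))f)(x)$, so $\Op T$ depends only on $T|_Q$. Since $\|e^{i\omega\cdot\gamma}\|_{BMO}\lesssim|\omega|b$, we have
$$
\Op T\Op\tilde T-\Op(T\tilde T)=\iint e^{i\omega\cdot\gamma}\,[\hat T(\omega),e^{i\tilde\omega\cdot\gamma}]\,\hat{\tilde T}(\tilde\omega)\,d\omega\,d\tilde\omega=O(b).
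$$
Commuting $\mathsf A(\gamma)$ with $\mathcal R^*$ gives $W=\Op W(\cdot)+O(b)$ and $W'=\Op W'(\cdot)+O(b)$. Consequently $W^{-1}=\Op(W(\cdot)^{-1})+O(b)$, and $q(W^{-1}W')=O(b)$ by \eqref{frozen}.
\end{proof}

\subsection{Thin layers}

Let $\e_n\to0$. We say that $D_n=T_n\{x_d<\varphi_n(x')\}$ is a \emph{flat sequence of order $\e_n$} if the $T_n$ are linear maps preserving $H$ with $T_n^{\pm1}$ bounded, the $\varphi_n$ are uniformly Lipschitz, and
\begin{equation}\label{flat}
\|R^{-1}\varphi_n(R\,\cdot)\|_{H^{1/2}(B')}\lesssim\e_nR^{5/4},\qquad R\ge1 .
\end{equation}
Such sequences arise from graphs $\phi_n$ close to affine functions $\ell_n$. One takes $\varphi_n=\phi_n-\ell_n$ and moves the graph of $\ell_n$ rigidly to $\p H$.

Note that $\varphi_n\to0$ locally uniformly, so $D_n\to H$. Along a subsequence $T_n$ converges, and $\psi_n=\varphi_n/\e_n$ converges weakly in $H^{1/2}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. We call the limit $\psi$ the \emph{profile}. We drop the index $n$ where possible and put $h=\chi_D-\chi_H$. By \eqref{flat},
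\begin{equation}\label{mass}
\int_{B_R}|h|\lesssim\e R^{d+5/4},\qquad\int_{B_R}|h||x_d|\lesssim\e^2R^{d+7/2},\qquad R\ge1 .
\end{equation}
A field $m$ is called \emph{admissible} if it is Lipschitz and $m,\nabla m$ decrease rapidly.

\begin{lemma}\label{thin}
\begin{itemize}
\item[(i)] If $m$ is Lipschitz and supported in $B_R$, $R\ge1$, then
\begin{equation}\label{thinest}
\|P(hm)-hm_\perp\|\lesssim\e R^{5/4+d/2}(\|m\|_\infty+R\|\nabla m\|_\infty).
\end{equation}
Hence the left side is $O(\e)$ whenever $|m|+\la x\ra|\nabla m|\lesssim\la x\ra^{-\alpha}$ with $\alpha>\frac54+\frac d2$.
\item[(ii)] If $d\ge3$, $\psi=0$ and $m$ is admissible, then $\|hm\|_{\dot H^{-1}}=o(\e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|P(\xi)-P(e_d)|\lesssim|\xi'|/|\xi|$, the left side of \eqref{thinest} is bounded by a multiple of $\sum_{j<d}\|\p_j(hm)\|_{\dot H^{-1}}$. The maps $T_n$ change this quantity only by bounded factors, so we may take $T_n=I$. For $G\in H^1$ supported in $B_R$ and $j<d$ we have
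\begin{equation}\label{parts}
\int h\,\p_jG=-\int\p_j\varphi\;G(x',\varphi(x'))\,dx',\qquad
\int|hG|\lesssim\|\varphi\|_{L^2(RB')}\|G\|_{H^1}.
\end{equation}
The inequality follows from $\int\sup_{x_d}|G|^2dx'\le\|G\|_{H^1}^2$. By the trace theorem on Lipschitz graphs, the first integral is $O(\|\varphi\|_{H^{1/2}(2B')}\|G\|_{H^1})$ when $R=1$. Apply these bounds to
$$
\int hm\,\p_jU=\int h\,\p_j(mU)-\int hU\p_jm,
$$
where $\|\nabla U\|_{L^2}\le1$ and $U$ has mean zero on $B_2$. This proves \eqref{thinest} for $R=1$. The general case follows by scaling and \eqref{flat}, and the last assertion of (i) by a dyadic decomposition.

For (ii), use the inequality in \eqref{parts} on dyadic annuli, together with $\|U\|_{H^1(B_R)}\lesssim R\|\nabla U\|_{L^2}$. The norms $\|\psi_n\|_{L^2(RB')}$ tend to $0$ and grow at most polynomially in $R$, so dominated convergence applies.
\end{proof}

For $0<t<1$ put $\theta=t(1-t)$ and
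$$
\Qc_t[m]=P(hm_\parallel)-\theta^{-1}P\chi_D(I-P)(hm_\perp).
$$
By Lemma \ref{thin}, $\|\Qc_t[m]\|\lesssim\e$ for admissible $m$. Let $v$ be a wave packet with eigenvalue $t$ and state $m$. Then $(A_D-t)v=P(h\hn v)$. Where $h\ne0$ we have $(\chi_H-t)(\chi_D-t)=-\theta$, and so $\hn v=m_\parallel-\theta^{-1}(\chi_D-t)m_\perp$. It follows that
\begin{equation}\label{source}
\Qc_t[m(v)]=(A_D-t)\big(\hn v+\theta^{-1}P(hm_\perp)\big).
\end{equation}

\begin{lemma}\label{commute}
Suppose $d\ge3$ and $\psi=0$. If $Y$ is a fixed noncommutative polynomial in $P$ and $\chi_D$, $\eta\in C_c^\infty$, and $m$ is admissible, then $\|\eta Y\Qc_t[m]-Y\Qc_t[\eta m]\|=o(\e)$.
\end{lemma}

\begin{proof}
By \eqref{comm} and Lemma \ref{thin} (ii), the commutator $[P,\eta]$ applied to $hm_\parallel$ or $hm_\perp$ is $o(\e)$. By Lemma \ref{thin}, the fields $\e^{-1}P(hm_\parallel)$ and $\e^{-1}(I-P)(hm_\perp)$ tend weakly to $0$ in $L^2$. This persists after applying $P$ or $\chi_{D_n}$, since $\chi_{D_n}\to\chi_H$ strongly as operators. Each remaining term contains the compact operator $[P,\eta]$ applied to such a sequence.
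\end{proof}

\subsection{Linearization}

\begin{prop}\label{linear}
Let $t=t_+$ if $d=2$ and $t=\frac12$ if $d\ge3$. Suppose that for a flat sequence there is a polynomial $\pi$ with $\pi(t)=1$ and $\|(A_D-t)\pi(A_D)\|=o(\e)$. Then the profile is a polynomial if $d=2$, and it is affine if $d\ge3$.
\end{prop}

\begin{proof}
Let $v,\tilde v$ be wave packets with eigenvalue $t$ and states $m,\tilde m$. By \eqref{source}, $\la\Qc_t[m],\pi(A_D)\tilde v\ra=o(\e)$. Since $\pi(A_D)\tilde v\to\tilde v$ and $\|\Qc_t[m]\|\lesssim\e$, we get $\la\Qc_t[m],\tilde v\ra=o(\e)$. Moreover,
\begin{align*}
\la\chi_D(I-P)(hm_\perp),\hn\tilde v\ra&=\la(I-P)(hm_\perp),(\chi_H-t)\hn\tilde v\ra+o(\e)\\
&=\la hm_\perp,\tilde m_\perp\ra+o(\e),
\end{align*}
because $\|h\hn\tilde v\|\to0$ and $(\chi_H-t)\hn\tilde v\in\ker P$. Thus $\int h\,\mathcal B(m,\tilde m)=o(\e)$, where pointwise
$$
\mathcal B(m,\tilde m)=\la m_\parallel,\tilde m_\parallel\ra-\theta^{-1}\la m_\perp,\tilde m_\perp\ra .
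$$
Divide by $\e$ and pass to the limit. After the linear change of variables in $\psi$ given by $\lim T_n$, we obtain $\int_{\p H}\psi\,\mathcal B(m,\tilde m)\,dx'=0$.

Let $\mathcal B(\xi,\tilde\xi)$ be the value of $\mathcal B$ at $x=0$ on the modes with frequencies $\xi,\tilde\xi$. The wave packets are arbitrary, so for each $\xi\ne0$
\begin{equation}\label{fourier}
\mathcal B(\xi,\xi+\kappa)\,\hat\psi(\kappa)=0\qquad\text{as a distribution on }\{\kappa\ne-\xi\}.
\end{equation}
If $d=2$, then $\mathcal B(\xi,\tilde\xi)\ne0$ for $\xi\tilde\xi<0$ by \eqref{B2}. So $\hat\psi$ is supported at $0$.

If $d\ge3$, take orthonormal $a,b\in\R^{d-1}$ and $J$ with $Ja=b$. By \eqref{B3}, as $\rho\to\infty$,
$$
\rho^{-2}\mathcal B(\rho a,\rho a+\kappa)\to-\mu\big[\tfrac12(|\kappa|^2-(a\cdot\kappa)^2)+(b\cdot\kappa)^2\big]\quad\text{in }C^\infty_{\rm loc}.
$$
Hence $\frac12(\Delta-\p_a^2)\psi+\p_b^2\psi=0$. Interchanging $a$ and $b$ gives $\p_a^2\psi=\p_b^2\psi$. The equation then gives $\p_a^2\psi=0$ for every $a$.
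\end{proof}

\section{Domains with finite spectrum}

\begin{theorem}\label{rigid}
If $D\subset\R^d$ is a Lipschitz graph domain and $\sigma(A_D)$ is finite, then $D$ is a half space.
\end{theorem}

Throughout this section $D$ is such a domain, and $D^e=\R^d\setminus\overline D$. For $t\in\sigma(A_D)$, the projection of $L^2$ onto the eigenspace is $\Pi_t=\pi_t(A_D)P$, where $\pi_t$ is a Lagrange interpolation polynomial. The same polynomial gives the projection for all domains similar to $D$ and for all their limits, and we keep the notation $\Pi_t$ for these. In particular, the projections converge strongly under blow-up. For a half space $\Pi_t=0$ if $t\notin\Tc$.

\subsection{Two dimensions}

We identify $\R^2$ with the complex plane and write $\p,\bar\p$ for the complex derivatives.

\medskip\noindent{\sl Step 1. A complex representation.}
Let $u$ be a real eigenfunction with eigenvalue $t_+$. The symmetric field $\mathsf s=(\chi_D-t_+)\C\hn u$ is divergence free, so its cofactor matrix is a gradient. Define $w\in\Ec$ by
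$$
\nabla w=\nabla u+(2\mu t_-)^{-1}\operatorname{cof}\mathsf s .
$$
By the Lam\'e system, $\Phi_u=\frac{\lambda+2\mu}{2\mu}\dv u+\frac i2\rot u$ is holomorphic off $\p D$. Using $t_+/t_-=(\lambda+3\mu)/(\lambda+\mu)$, we compute
$$
\bar\p w=0\ \text{ and }\ \p w=\Phi_u\ \text{ in }D,\qquad\p w=-\overline{\Phi_u}\ \text{ in }D^e .
$$
Hence the function
$$
F_u(z,y)=w(z)-w(y)-(z-y)\p w(y),\qquad z\in D,\ y\in D^e,
$$
is holomorphic in $z$ and antiholomorphic in $y$. For an eigenfunction with eigenvalue $t_-$ we exchange the roles of $D$ and $D^e$, which gives a function $F_u(y,z)$. Give $D^e$ the conjugate complex structure. The common zeros of all these functions then form an analytic subset $V$ of $D\times D^e$.

\medskip\noindent{\sl Step 2. $V$ is a proper subset containing a curve.}
Consider the fields $u\in\Ec$ with $\mathcal Lu=\varphi\,d\sigma$ for some $\varphi\in L^2(\p D)$. These are single layer potentials, and we use the following facts from \cite{CMM,DKV}. The nontangential maximal function of $\nabla u$ has $L^2$ norm $\lesssim\|\varphi\|_{L^2}$. Nontangential limits of $\nabla u$ exist almost everywhere from both sides. Their difference is $c\otimes\mathbf n$, where $\mu c+(\lambda+\mu)(c\cdot\mathbf n)\mathbf n=\varphi$. In particular, the jump of $\rot u$ is a nonzero multiple of the tangential component of $\varphi$. The field $A_Du$ is of the same kind, with density $-\p_\nu u|_-$.

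We claim that some real eigenfunction $u_1$ of this kind, with eigenvalue $t_+$, has a density which is not normal almost everywhere. Blow up at a Lebesgue point of $\phi'$. Take a real wave packet with eigenvalue $t_+$ for the limiting half plane. By \eqref{modeplus} its density has a nonzero tangential component. Lift this density to the rescaled graphs and apply $\Pi_{t_+}$ to its potential. The resulting densities are bounded in $L^2$ and converge weakly to the original one. The tangent vectors converge strongly in $L^2_{\rm loc}$. This proves the claim.

Let $w$ correspond to $u_1$. For almost every $x\in\p D$, with unit tangent $\tau$, the following hold nontangentially as $s\to0$:
$$
w(x+s)=w(x)+\alpha s+o(|s|)\ \text{ in }D,\qquad w(x+s)=w(x)+\alpha's+\alpha''\bar s+o(|s|)\ \text{ in }D^e,
$$
and $\p w\to\alpha'$ in $D^e$. The tangential derivatives from the two sides agree, because this holds for $u_1$ and $\mathsf s\mathbf n$ is continuous. Thus $\alpha\tau=\alpha'\tau+\alpha''\bar\tau$, and
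\begin{equation}\label{Fexp}
F_{u_1}(x+s,x+\tilde s)=(\alpha-\alpha')(s-\tau^2\overline{\tilde s})+o(|s|+|\tilde s|).
\end{equation}
Since $\operatorname{Im}(\alpha-\alpha')$ is half the jump of $\rot u_1$, we have $\alpha\ne\alpha'$ on a set of positive length. So $V\ne D\times D^e$.

By the theorems of Egorov and Lusin there is a compact set $E\subset\p D$, of positive length and small diameter, with the following properties. On $E$ the expansion \eqref{Fexp} and the approximation of $\p D$ by its tangents are uniform, $\tau$ is continuous and nearly constant, and $|\alpha-\alpha'|$ is bounded below. Let $\mathcal O\subset D^e$ be the union of the cones with vertices in $E$, half angle $\pi/4$ and a common nearly normal axis, cut off by a common line. It is a Lipschitz domain with $E\subset\p\mathcal O$.

Let $y$ lie in the cone at $x$. By Rouch\'e's theorem, $F_{u_1}(\cdot,y)$ has exactly one zero $R(y)$ within $|y-x|/10$ of the mirror image of $y$ in the tangent at $x$. This zero is within $o(|y-x|)$ of that mirror image, so it does not depend on the choice of $x$. Thus $R:\mathcal O\to D$ is antiholomorphic and nonconstant.

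Now let $u$ be any real eigenfunction with eigenvalue $t_+$. Its $w$ is biharmonic off $\p D$. Interior estimates and Poincar\'e's inequality give
$$
|F_u(R(y),y)|\lesssim\|\nabla w\|_{L^2(B(x,C|y-x|))}.
$$
So this bounded antiholomorphic function tends to $0$ as $y\to E$. By the Riesz-Privalov uniqueness theorem \cite{Pom} it vanishes identically. The same argument applies to the eigenvalue $t_-$. Hence $V$ contains the graph of $R$.

\medskip\noindent{\sl Step 3. Boundary values of the curve.}
Let $V_0$ be the irreducible component of $V$ containing that graph. Its normalization carries nonconstant bounded holomorphic functions, so its universal cover is the unit disk $\mathbb D$. We obtain nonconstant maps $Z:\mathbb D\to D$ and $Y:\mathbb D\to D^e$, holomorphic and antiholomorphic respectively, with $(Z,Y)\in V_0$. By Fatou's theorem they have finite radial limits $Z^*,Y^*$ almost everywhere. At least one of the two limits lies on $\p D$. Otherwise the image of the radius would converge in $V_0$, hence in its normalization, and the radius would converge inside $\mathbb D$.

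We claim that $Z^*=Y^*$. By symmetry, suppose that $Y^*\in\p D$ and $Z^*\ne Y^*$. Take points $y_n\to Y^*$ on the image of the radius. Rescale so that $y_n$ becomes $0$ and $\dist(y_n,\p D)$ becomes $1$. Along a subsequence the rescaled domains converge to a graph domain $D_\infty$. For real $g\in C_c^\infty(\R^2;\mathbb S)$, let $u_n=\Pi_{t_+}g$ for the rescaled domains. Then $u_n\to u=\Pi_{t_+}g$ for $D_\infty$.

Since $P$ is bounded on $L^4$, the gradients $\nabla w_n$ are bounded in $L^4$. So $|w_n(z)-w_n(y)|\lesssim|z-y|^{1/2}$, and $F_{u_n}(z,y)=0$ implies $|\Phi_{u_n}(y)|\lesssim|z-y|^{-1/2}$. Follow the rescaled path from $y=0$ until $|y|=\frac12$. On this arc $|z-y|\to\infty$ uniformly. Also $\Phi_{u_n}\to\Phi_u$ uniformly on $|y|\le\frac12$. Hence $\Phi_u$ has a zero on every circle $|y|=\rho<\frac12$, and it vanishes in $D_\infty^e$.

Thus $\dv\Pi_{t_+}g=0$ in $D_\infty^e$ for all $g$. Blowing up at a point of differentiability, we get the same statement for a half plane. This contradicts \eqref{modeplus}, and the claim is proved.

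\medskip\noindent{\sl Step 4. Conclusion.}
Let $f$ be continuous on $\p D\cup\{\infty\}$. Its harmonic extensions to $D$ and $D^e$, composed with $Z$ and $Y$, are bounded harmonic functions with the same radial limits. So they coincide, and the harmonic measures of $D$ at $Z(0)$ and of $D^e$ at $Y(0)$ are equal.

Let $\Psi:\mathbb D\to D$ be conformal and $\Psi^e:\mathbb D\to D^e$ anticonformal, sending $0$ to these two points. Then $\Psi^{-1}\circ\Psi^e$ preserves the orientation and the Lebesgue measure of the unit circle. So we may arrange that $\Psi=\Psi^e$ on the circle. The map equal to $\Psi(z)$ for $|z|\le1$ and to $\Psi^e(1/\bar z)$ for $|z|\ge1$ is then a holomorphic homeomorphism of the sphere. It is a M\"obius map, so $\p D$ is a line. This proves Theorem \ref{rigid} for $d=2$.

\subsection{Flat pieces in higher dimensions}

In the rest of this section $d\ge3$.

\begin{lemma}\label{piece}
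If $\phi$ is affine on some ball, then $D$ is a half space.
\end{lemma}

\begin{proof}
Choose coordinates so that $D=H$ in a ball $B$ centered at $0$, and let $*$ denote reflection in $\p H$. Fix a real antisymmetric $J\ne0$ with $Je_d=0$, and put $\rot_Ju=\sum J_{ij}\p_ju_i$. Let $A_Du=\frac12u$. By the Lam\'e system, $\rot_Ju$ is harmonic off $\p D$.

Test \eqref{eig} with $v=J\nabla\vartheta$, where $\vartheta$ is supported in $B$, even in $x_d$, and smooth on each closed half space. This field is tangential and divergence free, so $\sum\p_iu_j\p_jv_i$ has integral zero over each half space. Put $\tilde u_i(x)=\chi_H(x)(u_i(x)-u_i(x^*))$, which belongs to $H^1(B)$. We obtain
$$
\sum_i\int\nabla\tilde u_i\cdot\nabla(J\nabla\vartheta)_i=0\qquad\text{for every }\vartheta\in C_c^\infty(B).
$$
So $\rot_J\tilde u$ is harmonic in $B$. It vanishes in half of $B$, hence in all of $B$. Therefore
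\begin{equation}\label{even}
\rot_Ju(x)=\rot_Ju(x^*)
\end{equation}
on the component $\mathcal O$ of $D\cap(D^e)^*$ which contains $B\cap H$.

If $\mathcal O=D=(D^e)^*$, then $\p H$ meets neither $D$ nor $D^e$, and $D=H$. Otherwise we may assume by symmetry that $\mathcal O\ne D$. There is then a point of $\p\mathcal O$ in $D$, and it lies on the boundary of $(D^e)^*$. Choose a neighborhood $U\Subset D$ of this point such that $U\cap(D^e)^*$ is connected, hence contained in $\mathcal O$. By \eqref{even} and interior estimates,
$$
|\rot_Ju|\lesssim\|u\|\quad\text{in }U^*\cap D^e,\qquad\text{for all }u\in\ker(A_D-\tfrac12).
$$

Blow up at a point of $\p D\cap U^*$ where a normal $\mathbf n$ exists, using scales $r_n\to0$. For a wave packet $v$ of the limiting half space with eigenvalue $\frac12$, the eigenfunctions $u_n=\Pi_{1/2}v$ converge to $v$. The last bound gives $|\rot_Ju_n|\lesssim r_n^{d/2}$ on compact subsets of one side. So $\rot_Jv=0$ on that side. By \eqref{modezero}, $\tau\cdot J\xi=\tau\cdot J\mathbf n=0$ for all orthonormal $\xi,\tau\perp\mathbf n$. Thus $J=0$, which is a contradiction.
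\end{proof}

\subsection{Critical balls and their interaction}\label{sec:critical}

Let $\exc(z,r)$ be the distance in $H^{1/2}(B')$ from $r^{-1}\phi(z+r\,\cdot)$ to the affine functions. It is continuous and bounded by a constant depending on $d$ and $L$. We call $(z,r)$ a \emph{critical ball} of excess $\e$ if
$$
0<\e=\exc(z,r)\le1,\qquad\exc(z,Rr)\le\e R^{5/4}\quad\text{for all }R\ge1 .
$$
In the \emph{coordinates of the ball} we rescale $r$ to $1$ and move the best approximating plane to $\p H$. Comparing the best planes at consecutive dyadic scales gives \eqref{flat}. So critical balls with $\e\to0$ form a flat sequence. The functions $\psi_n$ have norm $1$ in $H^{1/2}(B')$ and are orthogonal there to the affine functions. By Proposition \ref{linear}, the profile is $0$.

The next lemma says that a critical ball excites an eigenvalue which the half space does not have.

\begin{lemma}\label{excite}
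There are a real $\eta\in C_c^\infty$ and $c>0$ with the following property. For each critical ball of sufficiently small excess there are $t\in\sigma(A_D)\setminus\Tc$ and a real trace-free tangential matrix $M$ of norm $1$ such that, in the coordinates of the ball,
\begin{equation}\label{lower}
\|\Pi_tP(h\eta M)\|\ge c\,\e .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=1$ on a large ball depending on $L$. If the lemma fails, there are critical balls with $\e\to0$ such that $\Pi_tP(h\eta M)=o(\e)$ for all $t\notin\Tc$ and all trace-free tangential $M$. We show that the same estimate holds for $t\in\Tc$.

Let $t\in\{t_\pm,\frac12\}$. By Lemma \ref{common}, $\eta M=\sum\eta_jm(v_j)+m_0$, where $m_0=O(|x_d|)$ has compact support. By \eqref{mass} and the locally uniform convergence $\varphi_n\to0$, we have $\|hm_0\|=o(\e)$. Lemma \ref{commute} and \eqref{source} give
$$
\Pi_tP(h\eta M)=\Pi_t\Qc_t[\eta M]=\sum\eta_j\Pi_t\Qc_t[m(v_j)]+o(\e)=o(\e).
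$$
Let $t\in\{0,1\}$, and let $u$ be an eigenfunction of norm $1$. It is rigid on one side of $\p D$ and lies in $L^{2d/(d-2)}$, so it vanishes on $\p D$. By \eqref{parts} and Lemma \ref{thin} (ii),
$$
\int h\eta\,M:\nabla u=-\int h\,u\cdot M\nabla\eta=o(\e),
$$
uniformly in $u$.

Summing over $t$, we get $P(h\eta M)=o(\e)$. Now $|P(\xi)M|\gtrsim|M\xi|/|\xi|$. Since $d\ge3$, the sum of $|M\xi|^2$ over a basis of the matrices $M$ is comparable to $|\xi'|^2$. Thus $\|\p_j(h\eta)\|_{\dot H^{-1}}=o(\e)$ for $j<d$.

Every function in $H^{1/2}(\R^{d-1})$ supported in $2B'$ is the trace on the graph of $\varphi$ of a function $G$ with controlled $H^1$ norm and support. So \eqref{parts} shows that $\zeta\nabla\psi_n\to0$ in $H^{-1/2}$ for $\zeta\in C_c^\infty(2B')$. Since $\psi_n\to0$ in $L^2_{\rm loc}$, it follows that $\psi_n\to0$ in $H^{1/2}(B')$. This contradicts the normalization.
\end{proof}

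The following estimate is proved in Appendix \ref{app:far}.

\begin{lemma}\label{far}
There is $R_0$ such that, in the coordinates of a critical ball, for $t\in\sigma(A_D)\setminus\Tc$ and $g\in L^2$,
$$
\|\Pi_t\eta\Pi_tg\|_{L^2(|x|>R)}\lesssim\e R^{-d/2}\|g\|,\qquad R_0\le R\le\e^{-4/5}.
$$
\end{lemma}

For a cutoff $\zeta$ define the flux
$$
\Fc_\zeta(u,v)=\int(\chi_D-t)\big[\C\hn u:(v\odot\nabla\zeta)-\C\hn v:(u\odot\nabla\zeta)\big]dx .
$$
It vanishes if $u$ and $v$ are $t$-solutions near the support of $\zeta$, as one sees by testing with $\zeta v$ and $\zeta u$. So for $t$-solutions in a punctured ball, it is independent of the cutoff $\zeta$ equal to $1$ near the center.

A \emph{dipole} is a pair $\dd=(N,a)$, where $N$ is real, symmetric and tangential and $a\in\R^d$. For a $t$-solution $v$ for $H$ we define on $\p H$
$$
\dd(v)=N:\nabla v+a\cdot g_v,\qquad g_v=(\chi_H-t)(\C\hn v)e_d .
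$$

\medskip\noindent{\sl Proof of Theorem \ref{rigid} for $d\ge3$.}
By Lemma \ref{piece} we may assume that $\phi$ is affine on no ball, and we seek a contradiction.

\medskip\noindent{\sl Step 1. Choice of critical balls.}
Blow up at a point of differentiability to obtain domains $D^n$ with graph functions $\phi_n$. The $\phi_n$ are uniformly Lipschitz and converge locally uniformly to a linear function, so their excess tends to $0$ on compact sets of balls. We can therefore choose the scales so that $\exc(y,\rho)<\rho^{5/4}/n$ for $|y|\le2$ and $\rho\ge1/n$. After a fixed rotation, $D^n\to H$.

Suppose that $\exc(y,\rho)\le\rho^{5/4}/n$ for all $\rho$ and all $y$ in some ball. Then $|\nabla^2(\varrho_\rho*\phi_n)|\lesssim\rho^{1/4}$ there, and $\phi_n$ is affine on that ball, which is excluded. So a dense set of points $y$ with $|y|<2$ have a largest radius $r$ with $\exc(y,r)=r^{5/4}/n$. This $(y,r)$ is a critical ball, and
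\begin{equation}\label{stop}
r<1/n,\qquad\e\,r^{-5/4}=1/n .
\end{equation}
Let $\mathcal Z$ be a countable dense subset of a small ball in $\p H$ about $0$. For each $z\in\mathcal Z$ choose such critical balls of $D^n$ converging to $z$. By \eqref{flat} with $R=1/r$, their best planes converge to $\p H$.

\medskip\noindent{\sl Step 2. An eigenfunction for each ball.}
Fix $z$ and work in the coordinates of the ball. Take $t$ and $M$ from Lemma \ref{excite}. Put $g=P(h\eta M)$, so that $\|g\|\lesssim\e$, and define the real eigenfunction $u$ by $\hn u=\Pi_t\eta\Pi_tg$. Lemma \ref{far}, together with Korn's and Hardy's inequalities outside a ball \cite{KO}, gives
\begin{equation}\label{udecay}
\|\nabla u\|_{L^2(|x|>R)}+\big\|u/|x|\big\|_{L^2(|x|>R)}\lesssim\e^2R^{-d/2},\qquad R_0\le R\le1/r .
\end{equation}

Let $\zeta$ be a fixed cutoff for $D^n$, equal to $1$ near $z$ and supported in $B(z,\frac12)$. Since $Mx$ is a $t$-solution for $H$, in the coordinates of the ball we have
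$$
\Fc_\zeta(u,Mx)=-\int h\,\C M:\hn(\zeta u).
$$
Write $\zeta=\zeta_0+\sum_R\zeta_R$. Here $\zeta_0$ is fixed and equal to $1$ on $B_{2R_0}$ and on the support of $\eta$, and the $\zeta_R$ are supported in dyadic annuli with $R_0\le R\le1/r$. By \eqref{thinest} and \eqref{udecay}, the piece $\zeta_R$ contributes $O(\e^3R^{5/4})$. By \eqref{stop} these contributions sum to $O(\e^2/n)$. The term containing $\nabla\zeta_0$ is $O(\e^{5/2})$ by \eqref{mass} and \eqref{udecay}. By Lemma \ref{commute}, the remaining term satisfies
$$
\la h\zeta_0M,\Pi_t\eta\Pi_tg\ra=\la\eta\Pi_tP(h\zeta_0M),\Pi_tg\ra=\|\Pi_tg\|^2+o(\e^2).
$$
Thus \eqref{lower} yields
\begin{equation}\label{moment}
\Fc_\zeta(u,Mx)\le-(c^2+o(1))\e^2 .
\end{equation}

\medskip\noindent{\sl Step 3. The limit is a dipole field.}
Return to the coordinates of $D^n$. Let $U_z^n$ be the eigenfunction whose strain is $\e^{-2}r^{-d}\hn u$, transported to these coordinates. Pass to a diagonal subsequence. For each $z\in\mathcal Z$ we may assume that $t=t(z)$ is independent of $n$ and that $M$ converges. By \eqref{udecay} we may also assume that $U_z^n\to U_z$ weakly in $H^1_{\rm loc}(\R^d\setminus\{z\})$. The limit is a $t$-solution for $H$ away from $z$, and
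\begin{equation}\label{Udecay}
\|\nabla U_z\|_{L^2(|x-z|>\rho)}+\big\|U_z/|x-z|\big\|_{L^2(|x-z|>\rho)}\lesssim\rho^{-d/2},\qquad0<\rho\le1 .
\end{equation}
Fluxes pass to the limit, since each term pairs a weakly convergent factor with a strongly convergent one.

Let $v$ be a $t$-solution for $H$ near $z$. It is the sum of a piecewise affine $t$-solution and a remainder whose gradient is $O(|x-z|)$. Shrinking $\zeta$ and using \eqref{Udecay}, we see that the remainder has zero flux against $U_z$. Rigid motions also have zero flux against $U_z$, since this is true for $U_z^n$. A piecewise affine $t$-solution is determined, up to a rigid motion, by its tangential strain and by $g_v$. So there is a dipole $\dd_z=(N_z,a_z)$ such that
\begin{equation}\label{dipole}
\Fc_\zeta(U_z,v)=\dd_z(v)(z)\qquad\text{for all such }v .
\end{equation}
By \eqref{Udecay} the dipoles $\dd_z$ are uniformly bounded. By \eqref{moment}, $N_z:M\le-c^2$. Hence $N_z$ stays at a fixed positive distance from the multiples of the identity of $\R^{d-1}$.

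\medskip\noindent{\sl Step 4. Interaction of two dipoles.}
Let $z\ne\tilde z$ and $t(z)=t(\tilde z)=t$. Then $U^n_z$ and $U^n_{\tilde z}$ are eigenfunctions of $A_{D^n}$ with the same eigenvalue, so their flux around $\tilde z$ is zero. In the limit, \eqref{dipole} gives $\dd_{\tilde z}(U_z)(\tilde z)=0$. With the kernel of Lemma \ref{green}, this says that
$$
G_t(\dd_z,\dd_{\tilde z};z-\tilde z)=0 .
$$

Given $\delta>0$, divide $\mathcal Z$ into finitely many classes, on each of which $t(z)$ is constant and $\dd_z$ varies by less than $\delta$. One class is dense in some ball, so its differences $z-\tilde z$ point in a dense set of directions. For a dipole $\dd$ from this class we get $|G_t(\dd,\dd;\cdot)|\lesssim\delta$ on the unit sphere. Let $\delta\to0$. We obtain $t\notin\Tc$ and a dipole $\dd=(N,a)$ with $G_t(\dd,\dd;\cdot)\equiv0$, for which $N$ is not a multiple of the identity of $\R^{d-1}$. This contradicts Lemma \ref{green} and completes the proof. \qed

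\section{Essential spectrum on bounded domains}

\begin{prop}\label{lowerbound}
For an $L$-Lipschitz graph domain, $b(\phi)\lesssim\|q(A_D)\|$.
\end{prop}

\begin{proof}
Otherwise there are $\phi_n$ with $\e_n=b(\phi_n)>0$ and $\|q(A_{D_n})\|=o(\e_n)$. After translating and rescaling, $\phi_n(0)=0$ and $b_{\phi_n}(0,1)\ge\e_n/2$. If $\e_n\not\to0$, then a subsequence converges to a non-affine $\phi$ with $q(A_D)=0$. This contradicts Theorem \ref{rigid}.

So $\e_n\to0$. Let $\ell_n$ be the best uniform affine approximation of $\phi_n$ on $B'$, and put $\psi_n=(\phi_n-\ell_n)/\e_n$. Then $|\psi_n|\le1$ on $B'$ and $b(\psi_n)=1$. Comparing best affine approximations on consecutive dyadic balls, we find
$$
\|R^{-1}\psi_n(R\,\cdot)\|_{C^{3/4}(B')}\lesssim\log(2R),\qquad R\ge1 .
$$
Thus we have a flat sequence, and a subsequence of $\psi_n$ converges locally uniformly. Its profile satisfies $b_\psi(0,1)\ge\frac12$ and grows more slowly than $|x'|^2$. Apply Proposition \ref{linear} with $\pi(s)=q(s)/(q'(t)(s-t))$. It shows that $\psi$ is affine, which is a contradiction.
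\end{proof}

\noindent{\sl Proof of Theorem \ref{quant}.}
Let $D$ be the domain in Lemma \ref{local} (i). Then $\Tc\subset\sigma(A_D)\subset\ess(A_\Omega)$, so $\Sigma_d\subset\ess(\mathbf K)$ by Lemma \ref{KA}. By Proposition \ref{lowerbound} and Lemma \ref{KA},
$$
\beta(\p\Omega)\le b(\phi)\lesssim\|q(A_D)\|\le\max_{\ess(A_\Omega)}|q|\lesssim\max_{k\in\ess(\mathbf K)}\dist(k,\Sigma_d).
$$
Conversely, let $k\in\ess(\mathbf K)$ and $t=\frac12-k$. By Lemmas \ref{KA} and \ref{local} (ii), $t\in(0,1)\cap\sigma(A_{D_i})$ for some $i$. Lemma \ref{gap} gives $t\in[c,1-c]$. So Proposition \ref{upper} yields
$$
\dist(k,\Sigma_d)\lesssim|q(t)|\lesssim\beta(\p\Omega)+\delta .
$$
It remains to let $\delta\to0$. \qed

\medskip\noindent{\sl Proof of Theorem \ref{main}.}
If (iii) holds, then $\ess(\mathbf K)=\Sigma_d$ by Theorem \ref{quant}, and (ii) follows from Lemma \ref{KA}. Clearly (ii) implies (i). By Lemma \ref{KA}, (i) is equivalent to finiteness of $\ess(\mathbf K)$. In that case the domain $D$ in Lemma \ref{local} (i) has finite spectrum. By Theorem \ref{rigid} it is a half space, so $\beta(\p\Omega)\le b(\phi)=0$. \qed

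\appendix

\section{Computations on the half space}

\subsection{The form $\mathcal B$}

Let $d=2$ and $t=t_+$. For $\xi=\pm1$, the strain of \eqref{modeplus} at $x=0$ from below is $X\pm iY$, where $X=e_2\otimes e_2-e_1\otimes e_1$ and $Y=2e_1\odot e_2$. We have
$$
Y=Y_\perp,\qquad X_\perp=\frac{2\mu}{\lambda+2\mu}e_2\otimes e_2,\qquad\la X,X\ra=\la Y,Y\ra=4\mu .
$$
The states of $X$ and $Y$ are $\mathcal B$-orthogonal, and $\mathcal B$ takes the values $4\mu t_-/t_+$ and $-4\mu t_-/t_+$ on them. By homogeneity,
\begin{equation}\label{B2}
\mathcal B(\xi,\tilde\xi)=8\mu\frac{t_-}{t_+}\xi^2\tilde\xi^2\qquad\text{if }\xi\tilde\xi<0 .
\end{equation}
Let $d\ge3$ and $t=\frac12$. The state of \eqref{modezero} at $0$ is $i\tau\odot\xi+\frac12|\xi|\tau\odot e_d$. With $\tau=J\xi$ we obtain
\begin{equation}\label{B3}
\mathcal B(\xi,\tilde\xi)=-\mu\big[(|\xi||\tilde\xi|-\xi\cdot\tilde\xi)\,J\xi\cdot J\tilde\xi+(\tilde\xi\cdot J\xi)^2\big].
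\end{equation}

\subsection{Dipole fields}

\begin{lemma}\label{green}
Let $d\ge3$ and $t\in(0,1)\setminus\Tc$. There is a kernel $G_t(\dd,\tilde\dd;x')$, bilinear in the dipoles, and smooth and homogeneous of degree $-d$ in $x'\ne0$, with the following properties.
\begin{itemize}
\item[(i)] If $U_z$ is a $t$-solution for $H$ away from $z$ which satisfies \eqref{Udecay} and \eqref{dipole}, then $\tilde\dd(U_z)(\tilde z)=G_t(\dd_z,\tilde\dd;z-\tilde z)$ for $\tilde z\in\p H\setminus\{z\}$.
\item[(ii)] If $\dd=(N,a)$ and $G_t(\dd,\dd;\cdot)\equiv0$, then $N$ is a multiple of the identity of $\R^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Lambda_-(\xi)$ and $\Lambda_+(\xi)$ be the positive Dirichlet-to-Neumann matrices of the lower and upper half spaces. By section \ref{sec:half} they are diagonal in an orthonormal basis formed by multiples of $\omega_+$, $\omega_-$ and the vectors $\tau$. Their entries are $t_j\lambda_j$ and $(1-t_j)\lambda_j$. Here $(t_j,\lambda_j)=(t_\pm,2\mu|\xi|/t_+)$ for $\omega_\pm$, and $(t_j,\lambda_j)=(\frac12,2\mu|\xi|)$ for $\tau$. Put
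$$
\mathsf S=(1-t)\Lambda_--t\Lambda_+,\qquad\mathsf D=(1-t)\Lambda_-+t\Lambda_+ .
$$
The entries of $\mathsf S$ are $\lambda_j(t_j-t)\ne0$.

Let $\tilde\dd=(\tilde N,\tilde a)$ and $f\in C_c^\infty(\R^{d-1})$. Let $v$ be the decaying solution of the Lam\'e system in the two half spaces with the jumps (lower value minus upper value)
$$
[v]=-f\tilde a,\qquad[g_v]=-\dv(f\tilde N).
$$
On the Fourier side, the averages $v_0$ and $g_0$ of the one-sided values of $v$ and $g_v$ are determined by
$$
[g_v]=\mathsf Sv_0+\tfrac12\mathsf D[v],\qquad g_0=\tfrac12\mathsf Dv_0+\tfrac14\mathsf S[v].
$$
So $N:\nabla v_0+a\cdot g_0$ is obtained from $f$ by a multiplier homogeneous of degree $1$. Let $G_t(\dd,\tilde\dd;\cdot)$ be its kernel. If $z$ is outside the support of $f$, Green's formula in the two half spaces gives
$$
\int_{\p H}f\,\tilde\dd(U_z)=\int_{\p H}\big([g_v]\cdot U_z-g_{U_z}\cdot[v]\big)=\Fc_\zeta(U_z,v)=\dd_z(v)(z).
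$$
This proves (i).

For $\tilde\dd=\dd$ put $\mathsf b=-iN\xi$ and $\mathsf a=-a$. The multiplier is
$$
\widehat G=(\mathsf b-\tfrac12\mathsf D\mathsf a)^*\mathsf S^{-1}(\mathsf b-\tfrac12\mathsf D\mathsf a)-\tfrac14\mathsf a^*\mathsf S\mathsf a .
$$
Let $\theta=t(1-t)$ and $\theta_j=t_j(1-t_j)$. The entries of $\mathsf D$ are $\lambda_j(2\theta+(1-2t)(t_j-t))$, and those of $\mathsf D^2-\mathsf S^2$ are $4\lambda_j^2\theta\theta_j$. Also $\sum_j\operatorname{Re}\mathsf b_j\bar{\mathsf a}_j=0$, since $\mathsf b$ is imaginary and $\mathsf a$ is real. Hence
\begin{equation}\label{Ghat}
\widehat G=\sum_j\frac{\lambda_j^{-1}|\mathsf b_j|^2-2\theta\operatorname{Re}\mathsf b_j\bar{\mathsf a}_j+\theta\theta_j\lambda_j|\mathsf a_j|^2}{t_j-t}.
\end{equation}
This function is real, and it is even because the kernel is real. If the kernel vanishes off the origin, then $\widehat G$ is an even polynomial homogeneous of degree $1$. So $\widehat G=0$.

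Suppose first that $t\notin[t_-,t_+]$. Then $\theta<\theta_j$, so the numerators in \eqref{Ghat} are positive definite forms. The denominators have the same sign. Thus $\mathsf b=0$ for all $\xi$, and $N=0$.

Suppose now that $s=\frac12-t$ satisfies $0<|s|<k_0$. Let $|\xi|=1$ and $p=\xi\cdot N\xi$. The components of $\mathsf b$ along $\omega_\pm$ equal $-p/\sqrt2$, and the squared moduli of the other components sum to $|N\xi|^2-p^2$. The components of $\mathsf a$ along $\omega_\pm$ are $(ia\cdot\xi\mp a_d)/\sqrt2$. So on the unit sphere
$$
\widehat G=-\frac1{2\mu}\Big(\frac1s+\frac{t_+s}{k_0^2-s^2}\Big)p^2+\text{a quadratic form in }\xi .
$$
The coefficient of $p^2$ is not zero. Therefore $|\xi|^2$ divides the polynomial $(\xi\cdot N\xi)^2$, and $\xi\cdot N\xi$ vanishes at $\xi=e_j+ie_l$ for $j\ne l$. This proves (ii).
\end{proof}

\section{Proof of Lemma \ref{far}}\label{app:far}

We work in the coordinates of the critical ball. By duality it suffices to show that
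\begin{equation}\label{goal}
\|\Pi_t\eta\Pi_tf\|\lesssim\e\qquad\text{if }f=0\text{ in }B_R\text{ and }\|f\|\le R^{d/2}.
\end{equation}

\noindent{\sl Step 1. Smooth data.}
Let $Y$ be a fixed product of the operators $P$, $\chi_D$ and multiplications by functions in $C_c^\infty$. We claim that
\begin{equation}\label{smooth}
\|\Pi_tY\vartheta\|\lesssim\e\quad\text{for $\vartheta$ in a bounded subset of }C_c^\infty(\R^d;\mathbb S).
\end{equation}
Put $\alpha=d-\frac18$. Since $d\ge3$, we have $\alpha>\frac54+\frac d2$. Let $\mathcal S$ be the space of fields which are smooth on each closed half space and satisfy $|\nabla^jg|\le C_j\la x\ra^{-\alpha-j}$ for all $j$.

The operator $P$ acts continuously on $\mathcal S$. Indeed, it commutes with tangential derivatives, and the equation $\mathcal Lv=\dv\C g$ for $\hn v=Pg$ determines the normal derivatives on each side. The decay follows from a dyadic decomposition, because $0<\alpha<d$.

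For $g\in\mathcal S$ put $g^\pm(x)=g(x',\pm|x_d|)$, $[g]=g^--g^+$, and
$$
g^D=\chi_Dg^-+(1-\chi_D)g^+=g+h[g].
$$
On $\p H$ we have $[Pg]=[g]_\perp$, since $[\hn v]_\parallel=0$ and $[g-Pg]_\perp=0$ there. We have $\chi_Dg^D=(\chi_Hg)^D$ and
$$
Pg^D-(Pg)^D=\big(P(h[g])-h[g]_\perp\big)+h\big([g]_\perp-[Pg]\big).
$$
The first term is $O(\e)$ by Lemma \ref{thin} (i). The second is pointwise $O(|h||x_d|\la x\ra^{-\alpha-1})$, so it is $O(\e)$ in $L^2$ by \eqref{mass}. In the same way $\zeta g^D=(\zeta g)^D+O(\e)$ for a cutoff $\zeta$, and $\vartheta=\vartheta^D+O(\e)$. By induction, $\Pi_tY\vartheta=g^D+O(\e)$, where $g$ is the same expression formed with $H$ in place of $D$. But $\Pi_t=0$ for $H$, so $g=0$. This proves \eqref{smooth}.

\medskip\noindent{\sl Step 2. Bounded averages.}
Let $f$ be as in \eqref{goal}, and let $X$ be a fixed product of the operators $P$ and $\chi_D$. We claim that
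\begin{equation}\label{avg}
\|Xf\|_{L^2(B_s)}\lesssim s^{d/2}\qquad\text{for all }s\ge1 .
\end{equation}
Rescale $R$ to $1$ and put $s_0=1/R$. Since $\e R^{5/4}\le1$, \eqref{mass} gives $\int_{B_s}|h|\lesssim s^{d+1}$ for $s_0\le s\le1$. Define
$$
\|g\|_*=\|g\|+\sup_{s_0\le s\le1}s^{-(d+1)/2}\|g\|_{L^2(B_s)} .
$$
Fix a cutoff $\zeta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Consider the fields
$$
\zeta(\chi_HM_1+M_2)+g,\qquad M_1,M_2\in\mathbb S,\quad|M_1|+|M_2|+\|g\|_*\lesssim1 .
$$
The field $f$ is of this form, and it suffices to show that $\chi_D$ and $P$ preserve the form. For $\chi_D$ this follows from $\|\zeta h\|_*\lesssim1$. By Step 1, the image under $P$ of the first term is Lipschitz on each side of $\p H$, so it has the same form.

For the term $g$, let $M$ be the value at $0$ of $P(1_{|y|>2s_0}g)$. The kernel of $P$ is $O(|y|^{-d})$, so $|M|\lesssim\|g\|_*$. For $s_0\le s\le1$ we split $g$ at $|y|=2s$ and obtain
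\begin{align*}
\|Pg-M\|_{L^2(B_s)}&\lesssim\|g\|_{L^2(B_{2s})}+s^{d/2}\int_{2s_0<|y|<2s}\frac{|g|}{|y|^d}+s^{d/2+1}\int_{|y|>2s}\frac{|g|}{|y|^{d+1}}\\
&\lesssim s^{(d+1)/2}\|g\|_* .
\end{align*}
So $\|Pg-\zeta M\|_*\lesssim\|g\|_*$, and \eqref{avg} follows.

\medskip\noindent{\sl Step 3. Conclusion.}
Let $Y_l\cdots Y_1$ be one of the monomials of $\Pi_t$, with each $Y_j\in\{P,\chi_D\}$. Put $f_0=f$ and $f_j=Y_jf_{j-1}$. Choose cutoffs $\zeta_0,\dots,\zeta_l=\eta$ such that $\zeta_{j-1}=1$ near the support of $\zeta_j$, and choose $R_0$ so that all are supported in $B_{R_0}$. Then $\zeta_0f_0=0$ and
$$
\zeta_jf_j=\zeta_jY_j\zeta_{j-1}f_{j-1}+\vartheta_j,\qquad\vartheta_j=\zeta_jY_j(1-\zeta_{j-1})f_{j-1}.
$$
If $Y_j=\chi_D$, then $\vartheta_j=0$. If $Y_j=P$, consider $P(1-\zeta_{j-1})f_{j-1}=f_j-P\zeta_{j-1}f_{j-1}$ near the support of $\zeta_j$. By \eqref{avg} it is bounded in $L^2$ there. Its derivatives of positive order are bounded there by multiples of $\int|f_{j-1}|\la y\ra^{-d-1}dy$, which is $\lesssim1$ by \eqref{avg}. So $\vartheta_j$ stays in a bounded subset of $C_c^\infty$.

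Thus $\eta\Pi_tf$ is a finite sum of terms $Y\vartheta$ of the kind in Step 1, and \eqref{goal} follows from \eqref{smooth}. \qed

\begin{thebibliography}{99}
\bibitem{AJKKY} K. Ando, Y.-G. Ji, H. Kang, K. Kim and S. Yu, Spectral properties of the Neumann-Poincar\'e operator and cloaking by anomalous localized resonance for the elasto-static system, European J. Appl. Math. 29 (2018).
\bibitem{AKM} K. Ando, H. Kang and Y. Miyanishi, Elastic Neumann-Poincar\'e operators on three dimensional smooth domains: Polynomial compactness and spectral structure, Int. Math. Res. Not. (2019), arXiv:1702.03415.
\bibitem{AKM2} K. Ando, H. Kang and Y. Miyanishi, Convergence rate for eigenvalues of the elastic Neumann-Poincar\'e operator on smooth and real analytic boundaries in two dimensions, arXiv:1903.07084.
\bibitem{BZ} E. Bonnetier and H. Zhang, Characterization of the essential spectrum of the Neumann-Poincar\'e operator in 2D domains with corner via Weyl sequences, arXiv:1702.08127.
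\bibitem{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982).
\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976).
\bibitem{DKV} B. E. J. Dahlberg, C. E. Kenig and G. C. Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, Duke Math. J. 57 (1988).
\bibitem{EKS} P. Ebenfelt, D. Khavinson and H. S. Shapiro, An inverse problem for the double layer potential, Comput. Methods Funct. Theory 1 (2001).
\bibitem{FJK} S. Fukushima, Y.-G. Ji and H. Kang, A decomposition theorem of surface vector fields and spectral structure of the Neumann-Poincar\'e operator in elasticity, arXiv:2211.15879.
\bibitem{HMT} S. Hofmann, M. Mitrea and M. Taylor, Singular integrals and elliptic boundary problems on regular Semmes-Kenig-Toro domains, Int. Math. Res. Not. (2010).
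\bibitem{Jones} G. L. Jones, The Grunsky operator and the Schatten ideals, Michigan Math. J. 46 (1999).
\bibitem{Jung} Y. Jung, Local spectral transfer for the Neumann-Poincar\'e operator, arXiv:2612.50615.
\bibitem{KK} H. Kang and D. Kawagoe, Surface Riesz transforms and spectral property of elastic Neumann-Poincar\'e operators on less smooth domains in three dimensions, arXiv:1806.02026.
\bibitem{Kaw} D. Kawagoe, Spectral analysis on the elastic Neumann-Poincar\'e operator, RIMS K\^oky\^uroku 2174.
\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, Arch. Ration. Mech. Anal. 185 (2007).
\bibitem{KO} V. A. Kondrat'ev and O. A. Oleinik, Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities, Russian Math. Surveys 43 (1988).
\bibitem{Musk} N. I. Muskhelishvili, Some Basic Problems of the Mathematical Theory of Elasticity, Noordhoff, 1977.
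\bibitem{PP} K.-M. Perfekt and M. Putinar, The essential spectrum of the Neumann-Poincar\'e operator on a domain with corners, Arch. Ration. Mech. Anal. 223 (2017).
\bibitem{Pom} Ch. Pommerenke, Boundary Behaviour of Conformal Maps, Springer, 1992.
\bibitem{Roz} G. Rozenblum, The discrete spectrum of the Neumann-Poincar\'e operator in 3D elasticity, J. Pseudo-Differ. Oper. Appl. 14 (2023).
\bibitem{Shen} Y. Shen, On Grunsky operator, Sci. China Ser. A 50 (2007).
\end{thebibliography}

\end{document}
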